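# Finding a Nearby Local Optimum: Exact Parameterized Complexity, With and Without Pivoting

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose a local optimum lies within ℓ improving steps of a given solution. Ganian, Hoang, Komusiewicz and Morawietz showed, for three local search problems, that finding an improving sequence to a local optimum is not fixed-parameter tractable in ℓ unless FPT = W[1]. We determine the exact complexity of all three problems. Weighted Independent Set with c-swaps (c ≥ 3) is tractable if and only if FPT = W[2]. Subset Weight Optimization and Circuit/Flip are tractable if and only if FPT = W[P]. Under SETH, exhaustive search is essentially optimal.

We then remove the pivoting requirement. If PLS is hard, the same lower bounds hold, under the non-uniform versions of the hypotheses, for algorithms that may output any local optimum found by any method. Some hardness assumption on PLS is necessary for such a result. The W[2] and SETH lower bounds also hold for Max Cut/Flip.

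## 1. Introduction

### 1.1 Problems

Fix c ≥ 3. A *c-swap* changes a set in at most c elements. We consider four maximization problems Π. Each has a radius ρ and an associated class 𝒞_Π.

| Π | Solutions and objective | Move | ρ | 𝒞_Π |
|---|---|---|---|---|
| IS_c | independent sets of a vertex-weighted graph; total weight | c-swap | c | W[2] |
| SW_c | feasible subsets of a weighted ground set; total weight | c-swap | c | W[P] |
| Circuit | inputs of a Boolean circuit; the output read in binary | flip a bit | 1 | W[P] |
| Cut | cuts of a graph with positive integer edge weights; cut weight | flip a vertex | 1 | W[2] |

SW_c is the Subset Weight Optimization Problem of [1], with the feasibility test given as a circuit. Our results for Circuit also hold for the more general Weighted Circuit/Flip of [1].

For an instance J, let |J| be its encoding length, and let n be its number of elements (vertices, ground elements or input bits). Let dist(J,T) be the least number of improving steps from a solution T to a local optimum. We study three tasks with input (J,T,ℓ) and parameter ℓ.

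- **Dist(Π):** decide whether dist(J,T) ≤ ℓ.
- **Pivot(Π):** promised that dist(J,T) ≤ ℓ, output an improving sequence, of any length, from T to a local optimum.
- **Find(Π):** under the same promise, output any local optimum of J. It need not be reachable from T.

### 1.2 Previous results

Ganian, Hoang, Komusiewicz and Morawietz [1] introduced Pivot and proved the following.

- Pivot(IS₃), Pivot(SW₃) and Pivot(Circuit) are not FPT unless FPT = W[1]. This is their main lower bound. Their reduction also shows that Dist(IS₃) is W[1]-hard, and it implicitly excludes time f(ℓ)n^{o(ℓ)} under ETH.
- Exhaustive search solves Pivot by visiting O(n^{ρℓ}) solutions.
- With κ distinct weights, improving sequences in SW_c have O(2^{4κ³}(c+1)^{κ(κ+2)}n) steps.

They asked for further problems with a hard pivoting version, and for a natural PLS-complete problem with an FPT pivoting version. They also left it open to obtain "any parameterized hardness results for classic (non-pivoting) formulations of PLS problems".

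I know of no later improvement of these results. Recent work such as [2, 3] constructs instances in which all improving sequences are long, whereas here a short one is promised to exist.

### 1.3 New results

SETH states that for every ε > 0 there is an r such that r-SAT on N variables cannot be solved in time O(2^{(1−ε)N}). Non-uniform SETH states this for algorithms that also receive O(2^{(1−ε)N}) bits of advice depending only on N.

**Theorem 1 (with pivoting).** Let Π be one of the four problems.

(a) Dist(Π) is 𝒞_Π-hard. For Π ≠ Cut it is 𝒞_Π-complete.

(b) If Pivot(Π) is FPT, then FPT = 𝒞_Π. For Π ≠ Cut the converse holds.

(c) Assume SETH. For every fixed ℓ with ρℓ ≥ 3 and every ε > 0, Pivot(Π) cannot be solved in time O(n^{ρℓ−ε}), even when |J| = O(n^{5/2}).

To state the second theorem we fix complete problems. A *choice instance* φ consists of disjoint nonempty classes V₁,…,V_k with union V, together with a test. A *witness* is a set that has one element from each class and passes the test. The question is whether a witness exists, and the parameter is k.

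- In **Cover Choice**, each v ∈ V covers a subset of a universe U. The test is that all of U is covered.
- In **Circuit Choice**, the test is a Boolean circuit on {0,1}^V.

These problems are W[2]-hard and W[P]-hard, respectively. For the first, take k copies of the vertex set of a Dominating Set instance. For the second, take k copies of the input set of a Weighted Circuit Satisfiability instance [4]. The *choice problem of Π* is the one that is hard for 𝒞_Π.

Let C_Π(m,k) be the least size of a circuit that decides the choice problem of Π on instances of length at most m with at most k classes. Let C_PLS(m) be the least size of a circuit that finds a local optimum of every Cut instance of length at most m. Cut is PLS-complete [5].

A parameterized problem is in **FPT/poly** if it has circuits of size f(k)m^{O(1)}, with f computable, for inputs of length at most m and parameter at most k. Every FPT algorithm gives such circuits.

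We use two forms of PLS hardness.

- PLS is *worst-case hard* if, for every a, we have C_PLS(m) > m^a for all large m.
- PLS is *average-case hard* if there are random Cut instances G_m, samplable in time m^{O(1)}, with the following property. For every a and all large m, every circuit of size m^a finds a local optimum of G_m with probability at most 1/2.

Average-case hardness of PLS is known to follow from cryptographic assumptions; see [6].

**Theorem 2 (without pivoting).** Let Π be one of the four problems.

(a) If Find(Π) ∈ FPT/poly, then min{C_PLS(m), C_Π(m,k)} ≤ f(k)m^{O(1)} for some computable f.

(b) Suppose PLS is worst-case hard. If Find(Π) ∈ FPT/poly, then 𝒞_Π ⊆ FPT/poly.

(c) Suppose PLS is average-case hard. If Find(Π) has a bounded-error randomized FPT algorithm, then so does every problem in 𝒞_Π.

(d) Suppose PLS is worst-case hard and non-uniform SETH holds. Then the bound of Theorem 1(c) holds for Find(Π).

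For Π ≠ Cut, the implications in (a), (b) and (c) are equivalences.

Part (a) is unconditional. An assumption on PLS cannot be avoided in a lower bound for Find, because Find is solvable in polynomial time if PLS is. Our proof is not a reduction from an NP-hard problem, so it avoids the NP = coNP obstacle discussed in [1].

We also improve the algorithmic results of [1].

**Theorem 3.**

(a) On graphs of maximum degree Δ, Pivot(Cut) can be solved in time (e(Δ+1))^ℓ·(ℓ+|J|)^{O(1)}.

(b) With κ distinct weights, every improving sequence in SW_c has at most κ(c−1)^{κ−1}n steps. For n ≥ cκ, some instance of IS_c with κ distinct weights has an improving sequence with at least (c−1)^{κ−1}(n−cκ) steps.

Cut is PLS-complete for Δ = 5 [7], so (a) provides the natural tractable problem requested in [1].

## 2. Slow instances

The *base problem* of Π is IS_c if Π ∈ {IS_c, SW_c}, and Cut otherwise. Base instances have positive integer weights. We use two known facts.

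- IS₃ is PLS-complete [8]. Hence so is IS_c, since a c-swap optimum is a 3-swap optimum.
- Cut is PLS-complete under tight reductions [5]. A tight reduction maps a starting solution, in polynomial time, to one that is at least as far from a local optimum.

**Lemma 4.** For each base problem, one can construct in time m^{O(1)} an instance H_m and a solution S_m with the following property.

- For Cut: dist(H_m,S_m) ≥ 2^m−1.
- For IS_c: every sequence of independent sets that leads by c-swaps from S_m to a local optimum, and whose weight never drops below w(S_m), has at least 2^m−1 steps.

*Proof.* For Cut, apply a tight reduction to the problem whose solutions are the m-bit integers x, with objective x and sole neighbour x+1.

For IS_c we build a binary counter. Its control vertices adapt the elevator gadgets of [1, 8].

**Blocks.** For i ∈ [m] and b ∈ {0,1}, create a *block* B_i^b of L = c+1 vertices. Join B_i^0 completely to B_i^1. For 0 ≤ x < 2^m with bits x₁ (lowest),…,x_m, put B(x) = ⋃_i B_i^{x_i}. Let

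P_j = B_j^0 ∪ ⋃_{i<j} B_i^1 and Q_j = B_j^1 ∪ ⋃_{i<j} B_i^0.

Define sets A_{j,0} = P_j, A_{j,1}, …, A_{j,2jL} = Q_j as follows. First delete the vertices of P_j one at a time, beginning with those of B_j^0. Then insert the vertices of Q_j one at a time, ending with those of B_j^1.

**Controls.** For j ∈ [m] and 0 < t < 2jL, create a control vertex d_{j,t}. It is adjacent to all other control vertices and to (P_j ∪ Q_j) ∖ A_{j,t}.

**Weights.** Let K = 2mL and M = 2^m K. Each vertex of B_i^b has weight M + bm2^i. Then w(B(x)) = w₀ + Kx, where w₀ = mLM, and w(Q_j) = w(P_j) + K. Put

w(d_{j,t}) = w(P_j) − w(A_{j,t}) + t.

This is positive, because A_{j,t} is a proper subset of P_j or of Q_j, and M ≥ K. Let S_m = B(0).

**States.** Let j(x) be the position of the lowest zero bit of x, with j(2^m−1) = 0. The *states* are the independent sets X(x,0) = B(x) and

X(x,t) = (B(x) ∖ P_j) ∪ A_{j,t} ∪ {d_{j,t}}, where j = j(x) and 0 < t < 2jL.

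The state X(x,t) has weight w₀ + Kx + t < w₀ + M. Every independent set extends to a state by adding only block vertices, each of weight at least M. So every independent set of weight at least w₀ is a state.

Order the states lexicographically by (x,t). Consecutive states differ in at most three vertices, and their weights increase. Hence the only locally optimal state is B(2^m−1). It now suffices to prove the following.

**Claim.** If x < x′, and X = X(x,t) and X′ = X(x′,t′) differ in at most c vertices, then x′ = x+1.

Since L > c, if one of X and X′ contains a block, then the other meets it. Also, every state X(x,t), with j = j(x), has three properties.

1. It contains the blocks of B(x) in positions above j.
2. If it meets B_j^0, it contains all other blocks of B(x).
3. If it meets B_j^1, it contains B_h^0 for every h < j.

Let j = j(x) and j′ = j(x′). Let i be the highest bit in which x and x′ differ. Then x_i = 0, x′_i = 1, j ≤ i and j′ ≠ i.

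We first show that X′ ⊇ B_i^1. If j′ < i, this is property 1. If j′ > i, then X ⊇ B_{j′}^0 by property 1. So X′ meets that block, and property 2 applies.

Therefore X meets B_i^1. Property 1 forces j = i, and property 3 gives X ⊇ B_h^0 for all h < i.

If j′ ≠ 0, we now have X ⊇ B_{j′}^0 whether j′ < i or j′ > i. By property 2 (or property 1 if j′ = 0), X′ contains B_h^1 whenever x′_h = 1. But X does not meet B_h^1 for h < i. So x′_h = 0 for all h < i. Since j(x) = i, this means x′ = x+1. ∎

## 3. The composition lemma

We combine a choice instance φ with a base instance H so that *every* local optimum, reachable or not, solves one of the two. The idea of placing a slow instance behind a trigger comes from [1].

We view solutions as sets of elements; for cuts, we use the side containing a designated vertex. Let dec(X) consist of the first element of each X ∩ V_i, or the first element of V_i if that intersection is empty. Write X_H = X ∩ V(H).

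**Lemma 5.** Let φ be an instance of the choice problem of Π, with k classes. Let H be a base instance with a solution S. One can construct in polynomial time an instance J of Π, whose elements include V and V(H), and a solution T, such that:

(i) If φ has a witness, then dist(J,T) ≤ ⌈k/ρ⌉.

(ii) If X is a local optimum of J and dec(X) is not a witness, then X_H is a local optimum of H.

(iii) If moreover (H,S) = (H_m,S_m), then every improving sequence from T to such an X has at least 2^m−1 steps.

All four constructions apply to Cover Choice instances. For these, with s = |V|+|U|, the instance J has at most s + |V(H)| + O(1) elements and is built in time s²(|H| + log s)^{O(1)}.

The size and time bounds will be immediate from the constructions, since the cover test has a circuit of size O(s²). Let w be the weight function of H, and let W be the sum of all its weights.

### 3.1 Independent Set

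Let F be the graph on V ∪ U in which each V_i is a clique, and v ∈ V is adjacent to the elements of U that it covers.

To obtain J, take the disjoint union of F, H and a set Γ of c−1 new vertices. Make U a clique. Join Γ completely to U and to V(H) ∖ S. With Λ = (k+1)(W+1), assign weight

- 1 to each vertex of V,
- (k+1)w(h) to each h ∈ V(H),
- Λ to each vertex of Γ,
- cΛ to each vertex of U.

Let T = Γ ∪ S.

For an independent set X, put η(X) = |X∩Γ| + c|X∩U|. Then η(X) = c if X meets U, and η(X) ≤ c−1 otherwise. Since |X∩V| ≤ k, comparing weights is the same as comparing the triples

(η(X), w(X_H), |X∩V|)

lexicographically.

**(i)** Add a witness to T, at most c vertices at a time. The resulting set X has triple (c−1, w(S), k). Adding any u ∈ U would require removing Γ and at least one witness vertex, which makes at least c+1 changes in total.

So an improving neighbour X′ would have η(X′) = c−1 and thus contain Γ. Then X′_H ⊆ S and |X′∩V| ≤ k, so X′ is no better. Hence X is locally optimal.

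**(ii)** Some u ∈ U is not covered by X∩V. If X∩U were empty, then (X∖Γ) ∪ {u} would be an improving neighbour. So X meets U and avoids Γ. Every improving swap for X_H in H is then an improving swap for X in J. Hence there is none.

**(iii)** Along an improving sequence from T, the value η never decreases. While η = c−1, the H-part is a subset of S of weight at least w(S), so it equals S.

The step that raises η to c removes Γ and adds a vertex of U, so it changes nothing else. After that step, the weight of the H-part never decreases. The H-parts therefore form a sequence to which Lemma 4 applies.

### 3.2 Subset Weight Optimization

The ground set is V ∪ V(H) ∪ Γ, where now |Γ| = c. The weights are as in Section 3.1. A set X is feasible if |X∩V_i| ≤ 1 for all i, the set X_H is independent in H, and one of the following holds:

- X∩Γ = ∅ and X_H = S; or
- Γ ⊆ X and X∩V is not a witness.

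Let T = S.

**(i)** Add a witness, at most c elements at a time, to reach a set X. No feasible set avoiding Γ is better than X. The only set containing Γ within one swap of X is X ∪ Γ, which is infeasible.

**(ii)** Here X∩V is not a witness. So Γ ⊆ X, since otherwise adding Γ would improve X. Every improving swap for X_H is then available in J.

**(iii)** The H-part equals S up to and including the step that adds Γ. Afterwards Γ never leaves, and the weight of the H-part never decreases. Apply Lemma 4.

### 3.3 Circuit

The inputs are x ∈ {0,1}^V and y ∈ {0,1}^{V(H)}. Let p(x) be the number of classes in which x has exactly one 1. The circuit outputs k+W+1 if x encodes a witness, and p(x) + cut_H(y) otherwise. Let T = (0,S).

Flipping the k bits of a witness is an improving sequence to a global maximum, which gives (i). When x is not a witness, flips of y have the same gains as in H, which gives (ii).

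An improving sequence stops as soon as it reaches a witness. So in (iii), every step is either a flip of x or an improving flip in H. Apply Lemma 4.

### 3.4 Cut

The vertex set is V ∪ U ∪ V(H) ∪ {g, g′, o₀, o₁}. Let q be its size, and let Λ = W+1.

Join o₀ and o₁ by an edge heavier than all other edges together. These two vertices are separated in every local optimum, and once separated they never flip. Call the side containing o_b *side b*, and identify a cut with side 1.

The vertices of V ∪ U ∪ {g,g′} are *gates*. Each gate a has a set of inputs and a scale λ_a. Here F is the graph from Section 3.1.

| Gate a | Inputs | λ_a |
|---|---|---|
| a ∈ V ∪ U | its neighbours in F | q³Λ |
| g | U | q²Λ |
| g′ | g | qΛ |

A gate a with d inputs is joined to each input with weight λ_a, to o₀ with weight λ_a, and (if d > 0) to o₁ with weight dλ_a. Each edge of F is created only once.

Keep the edges of H. For each h ∈ V(H), add two edges of weight Λ:

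- If S puts h on side 0, join h to g and o₁, and call g its *guard*.
- If S puts h on side 1, join h to g′ and o₀, and call g′ its guard.

The cut T agrees with S on H. It puts g and o₁ on side 1, and all remaining vertices on side 0.

**Behaviour of gates.** Suppose r inputs of a are on side 1. On the edges from a to its inputs and to o₀ and o₁, placing a on side 1 rather than side 0 gains

(d−r+1)λ_a − (r+d)λ_a = (1−2r)λ_a.

All other edges at a have total weight less than λ_a. So a strictly prefers side 1 if r = 0, and strictly prefers side 0 otherwise.

**Behaviour of H.** While the guard of h is on its initial side, the two extra edges favour the initial side of h by 2Λ > W. When the guard is on the other side, the two edges cancel, and h has the same gain as in H.

**(i)** Flip the k vertices of a witness. Each flip is improving. The witness is a maximal independent set of F, so every gate is now on its preferred side. Both guards are on their initial sides, so no vertex of H can improve.

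**(ii)** In a local optimum, the side-1 vertices of F form a maximal independent set of F. If this set avoided U, it would cover U, and dec(X) would be a witness. So it meets U. Hence g is on side 0, g′ is on side 1, and X_H is locally optimal in H.

**(iii)** Along an improving sequence from T, a vertex of F enters side 1 only when none of its F-neighbours is there. So the side-1 vertices of F stay independent, and none of them flips back. It follows that g flips at most once, and therefore so does g′.

A vertex of H cannot flip before its guard does. Afterwards it has the same gain as in H. So the flips inside H form an improving sequence of H, and Lemma 4 applies.

This completes the proof of Lemma 5. ∎

## 4. Proof of Theorem 1

### 4.1 Parameterized lower bounds

Given φ, put ℓ = ⌈k/ρ⌉ and compose φ with (H_m,S_m). If 2^m−1 > ℓ, then Lemma 5 shows that dist(J,T) ≤ ℓ exactly when φ has a witness. So Dist(Π) is 𝒞_Π-hard.

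Now suppose that Pivot(Π) can be solved in time f(ℓ)|J|^a. Since |J| ≤ (|φ|+m)^{O(1)}, some m = O(log(f(ℓ)|φ|)) satisfies 2^m−1 > f(ℓ)|J|^a. Run the algorithm for at most f(ℓ)|J|^a steps. Accept if it outputs a sequence whose last set X has dec(X) a witness.

A no-instance is never accepted. For a yes-instance, the promise holds by (i), so the algorithm outputs an improving sequence to a local optimum. This sequence has fewer than 2^m−1 steps, so we accept by (iii). Hence FPT = 𝒞_Π.

### 4.2 The SETH bound

Suppose there is an O(n^{k−ε}) algorithm, where k = ρℓ ≥ 3. We may assume ε ≤ 1/2.

We use the reduction of Pătraşcu and Williams [9]. Take an r-CNF with N variables and no repeated clauses. Split the variables into k groups of nearly equal size. Let V_i be the set of assignments to group i, and let U be the set of clauses. An assignment covers the clauses it satisfies. Witnesses then correspond to satisfying assignments, and we have |V| = Θ(2^{N/k}) and |U| = O(N^r).

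By Lemma 5 there is a δ₀ > 0 with the following property.

> (∗) Composing this instance with any H of length at most 2^{δ₀N} gives n = Θ(2^{N/k}) and takes time O(n^{5/2}). In particular, |J| = O(n^{5/2}).

Take (H,S) = (H_{2N},S_{2N}). For large N, the length of H is at most 2^{δ₀N}, and 2^{2N}−1 exceeds the running time of the algorithm. The procedure of Section 4.1 therefore decides satisfiability in time O(2^{(1−ε/k)N}). The exponent does not depend on r, which contradicts SETH.

### 4.3 Upper bounds

Dist(Π) lies in W[P] for all four problems. Guess at most ℓ moves using O(ℓ log n) bits, and verify in polynomial time that they are improving and end in a local optimum.

For IS_c we use the following standard result [4, Chapter 7]. Fix u. The problem of deciding whether a finite relational structure satisfies a sentence

∃x₁…∃x_p ∀y₁…∀y_u ψ, with ψ quantifier-free,

lies in W[2] when parameterized by the length of the sentence.

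Given (J,T,ℓ), expand the graph by these relations:

- the unary relation T;
- for 0 ≤ j ≤ c(ℓ+1), the set Deg_j of vertices with exactly j neighbours in T;
- for β ∈ {0,1}^c, the relation Gain_β of tuples (y₁,…,y_c) with w({y_i : β_i = 0}) > w({y_i : β_i = 1}), where w now denotes the weights of J.

Represent a swap by a c-tuple of variables, with repetitions allowed. Suppose X arises from T by at most ℓ+1 such swaps, and let Z be the set of vertices they name. Each of the following statements has a quantifier-free formula depending only on ℓ and c.

1. **"z ∈ X."** This is determined by whether z ∈ T and by the parity of the number of swaps containing z.
2. **"A given swap increases the weight of X."** Use Gain_β, where β records which entries of the swap lie in X.
3. **"X is independent."** Since X∖Z = T∖Z is independent, we need that X∩Z is independent and that no z ∈ X∩Z has a neighbour in T∖Z. The latter says that z ∈ Deg_j, where j is the number of distinct neighbours of z in T∩Z. The number j is determined by atomic formulas on the variables.

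Quantify ℓ swaps existentially and one further swap universally. Give each existential swap two extra existential variables, and skip the swap when they are equal. Require that every swap not skipped is feasible and improving, and that the universal swap is not both feasible and improving.

The resulting sentence has c universal variables. It expresses dist(J,T) ≤ ℓ on every graph with at least two vertices. Hence Dist(IS_c) ∈ W[2].

Finally, Pivot reduces to Dist. At a solution that is not locally optimal, query the polynomially many improving neighbours. Move to one at distance at most ℓ−1, and repeat with ℓ−1. This proves the converse in (b). ∎

## 5. Proof of Theorem 2

By Lemma 5, an algorithm for Find solves one of two given instances, but it may choose which one. The next lemma deals with this freedom. It is a form of the halving argument behind Ko's theorem on P-selective sets [10]; see also the anti-checkers of Lipton and Young [11].

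**Lemma 6.** Let Y and Z be finite nonempty sets, and colour each pair in Y×Z red or blue. Then one of the following holds.

(R) There is Z₀ ⊆ Z with |Z₀| ≤ 1 + log₂|Y| such that every y ∈ Y forms a red pair with some member of Z₀.

(B) There is Y₀ ⊆ Y with |Y₀| ≤ 1 + log₂|Z| such that every z ∈ Z forms a blue pair with some member of Y₀.

*Proof.* Start with Y′ = Y and Z′ = Z, and repeat the following step while both are nonempty.

If at least half of Y′×Z′ is red, then some z ∈ Z′ is red with at least half of Y′. Add z to Z₀ and delete its red partners from Y′. Otherwise, some y ∈ Y′ is blue with at least half of Z′. Add y to Y₀ and delete its blue partners from Z′.

If Y′ becomes empty, (R) holds. If Z′ becomes empty, (B) holds. ∎

Given a solver for Find(Π), define a procedure **E(φ,G)**, where φ is a choice instance and G is a Cut instance.

1. Map G to a base instance H by a PLS reduction (the identity if the base problem is Cut).
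2. Compose φ with (H,∅).
3. Run the solver with ℓ = ⌈k/ρ⌉, stopping it at its time bound. Let X be its output.
4. Return dec(X), together with the cut of G that the PLS reduction obtains from X_H.

Malformed outputs are replaced by arbitrary default values.

Colour (φ,G) red if dec(X) is a witness, and blue otherwise. Lemma 5(i) and (ii) give the key property:

> If φ is a yes-instance and (φ,G) is blue, then E(φ,G) returns a local optimum of G.

We may assume that all functions f below are nondecreasing.

**Part (a).** Fix m and k. Let Y be the set of yes-instances of length at most m with at most k classes. Let Z be the set of Cut instances of length at most m. We may assume both sets are nonempty. Each has fewer than 2^{m+1} members, and on inputs of these sizes E has a circuit of size f(k)m^{O(1)}. Apply Lemma 6.

In case (R), hard-wire Z₀. On input φ, evaluate E(φ,G) for all G ∈ Z₀, and accept if some evaluation returns a witness. Every yes-instance is accepted. No other instance is accepted, because witnesses are checked. So C_Π(m,k) ≤ f(k)m^{O(1)}.

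In case (B), hard-wire Y₀. On input G, evaluate E(φ,G) for all φ ∈ Y₀, and output a returned cut that is locally optimal. So C_PLS(m) ≤ f(k)m^{O(1)}.

**Part (b).** Write the bound in (a) as f(k)m^a. Choose m₀ such that C_PLS(m) > m^{a+1} for all m ≥ m₀. For m ≥ max{m₀, f(k)}, the minimum in (a) must be C_Π(m,k). Since C_Π is monotone in m, for all m and k we get

C_Π(m,k) ≤ (m + m₀ + f(k))^{a+1}.

The choice problem is 𝒞_Π-hard, so 𝒞_Π ⊆ FPT/poly.

**Part (c).** Suppose the solver runs in time f(ℓ)|J|^{O(1)} and succeeds with probability at least 2/3. Given φ, let m = max{|φ|, f(k), m₀}, where the constant m₀ is fixed below. Sample G_m, run E(φ,G_m), and accept if it returns a witness. A no-instance is never accepted.

Let φ be a yes-instance. With probability at least 2/3, the procedure returns a witness or a local optimum of G_m.

With φ and the solver's random bits hard-wired, E is a circuit of size at most m^a, where a does not depend on φ or k. Choose m₀ to be the threshold that average-case hardness gives for this a. Averaging over the random bits, E returns a local optimum of G_m with probability at most 1/2.

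So E returns a witness with probability at least 1/6. Repetition gives a randomized FPT algorithm for the choice problem.

**Part (d).** Suppose the solver runs in time O(n^{k−ε}), where k = ρℓ ≥ 3 and ε ≤ 1/2. Fix r. Let Y be the set of Cover Choice instances that Section 4.2 builds from satisfiable r-CNFs on N variables. Then log₂|Y| = O(N^r).

Let Z be the set of Cut instances of length at most m = ⌈2^{δN}⌉. Here δ ∈ (0,1/2) is a constant so small that, for large N, the corresponding base instances satisfy the length bound in (∗) and both maps of the PLS reduction take time O(2^{N/k}). Then E runs in time O(2^{(1−ε/k)N}), which is polynomial in m.

Case (B) of Lemma 6 would give C_PLS(m) ≤ m^a for a constant a independent of N. So case (R) holds for all large N.

Use Z₀ as advice. It consists of O(N^r) instances of length at most m. Running E with each of them decides r-SAT in time

O(N^r·2^{(1−ε/k)N}) = O(2^{(1−ε/(2k))N}).

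This holds for every r, which contradicts non-uniform SETH.

**The converses.** Let Π ≠ Cut. By Section 4.3, Find(Π) can be solved with ℓ|J|^{O(1)} queries to Dist(Π), which lies in 𝒞_Π. This gives the converse of (b) and, after error reduction, the converse of (c).

For (a), consider inputs of length at most s and parameter at most ℓ. There are two ways to solve them:

- reduce J to a Cut instance by a PLS reduction; or
- reduce each Dist query to the choice problem of Π.

For a computable h, all instances produced have length at most m = h(ℓ)s^{O(1)}, and the choice instances have at most k = h(ℓ) classes. Use the first method if C_PLS(m) ≤ C_Π(m,k), and the second otherwise. The assumed bound on the minimum gives Find(Π) ∈ FPT/poly. ∎

## 6. Proof of Theorem 3

### 6.1 Bounded degree

Call a vertex *unhappy* if flipping it improves the cut. We use the sleep-set method from partial-order reduction [12]. The algorithm keeps a cut and a set Z of marked vertices, initially empty.

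If the cut is locally optimal, output the flips made so far. Otherwise pick an unhappy vertex v ∉ Z, abandoning the branch if there is none. Branch into two cases:

- **Flip** v, and remove its neighbours from Z.
- **Mark** v by adding it to Z.

Allow at most ℓ flips and Δℓ marks on a branch. The number of leaves is then at most binom((Δ+1)ℓ, ℓ) ≤ (e(Δ+1))^ℓ.

For correctness, we follow a branch that maintains an improving sequence π from the current cut to a local optimum, with this invariant:

> For each z ∈ Z, the sequence π flips some vertex of N[z], and the first such vertex is not z.

Initially π is the promised sequence. If π is nonempty, its first vertex is unhappy and unmarked, so the algorithm finds some v. Since v is unhappy, π must flip a vertex of N[v].

If the first such vertex is v, move that flip to the front of π. It passes only flips of non-neighbours, so no gain changes. Take the flip branch and delete this flip from π. The invariant persists for Z∖N(v). If the first such vertex is not v, take the mark branch, which also preserves the invariant.

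This branch makes at most ℓ flips. It ends with π empty, and hence with Z empty. Each flip removes at most Δ marks, so the branch makes at most Δℓ marks. ∎

### 6.2 Few distinct weights

We replace the weights by a vertex of a polyhedron, in the spirit of Poljak [13].

Let a₁,…,a_κ be the distinct nonzero absolute values of the weights, decreasing κ if necessary. Let ν_i(X) count the elements of weight a_i inside X plus the elements of weight −a_i outside X. The objective is a·ν(X) plus a constant. So an improving swap changes ν by an integer vector b with ‖b‖₁ ≤ c and a·b > 0.

Let 𝓑 consist of the unit vectors and all such vectors b that have a negative entry. In each member of 𝓑, the positive entries sum to at most c−1, and the negative entries sum to at least −(c−1).

The polyhedron {z : b·z ≥ 1 for all b ∈ 𝓑} contains a multiple of a and lies in the positive orthant. So it has a vertex z. This vertex satisfies Az = **1** for a nonsingular integer matrix A whose rows lie in 𝓑.

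Each row of a submatrix of A is a sum of c−1 vectors, each having at most one entry +1, at most one entry −1, and zeros elsewhere. Matrices with such rows are totally unimodular. By multilinearity, every cofactor of A has absolute value at most (c−1)^{κ−1}. This is a special case of Schinzel's determinant inequality [14]. Cramer's rule now gives

1 ≤ z_i ≤ κ(c−1)^{κ−1}.

Every improving swap raises z·ν(X) by at least 1, because its vector b either lies in 𝓑 or is nonnegative and nonzero. Since 0 ≤ z·ν(X) ≤ κ(c−1)^{κ−1}n, the upper bound follows.

For the lower bound, put a₁ = 1 and a_{i+1} = (c−1)a_i + 1. Take an edgeless graph with c−1 vertices of weight a_i for each i < κ, and give all remaining vertices weight a_κ.

Start from the empty set. At each step, take the least i for which a vertex of weight a_i is missing. Add such a vertex and, if i > 1, remove the c−1 vertices of weight a_{i−1}. Each step is a c-swap of gain exactly 1, and the process ends only at the full vertex set. The number of steps is therefore the total weight, which is at least (c−1)^{κ−1}(n−cκ). ∎

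## 7. What remains open

The classification is exact for the three problems in the main lower bound of [1]. For Cut, we have shown that Dist is W[2]-hard and lies in W[P], and its exact class remains open.
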